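\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{nt}{Remark}

\newcommand{\oo}{\mathcal O}
\newcommand{\f}{\mathcal F}
\newcommand{\g}{\mathcal G}
\newcommand{\h}{\mathcal H}
\newcommand{\jj}{\mathcal J}
\newcommand{\m}{\mathfrak m}
\newcommand{\da}{\mathbb A}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\title{Homotheties of lattices and the $C_n$-structure on adeles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of D.~V.~Osipov's theorem that the adeles of a coherent
sheaf on an $n$-dimensional Noetherian scheme form a $C_n$-space. All the
domination conditions follow from one lemma, which is proved by clearing
denominators.
\end{abstract}

\section{Introduction}

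This note is about the categories $C_n$ of Osipov~\cite{O}. Roughly, a
$C_n$-space is a filtered vector space whose subquotients are
$C_{n-1}$-spaces. The difficulty in constructing one is to compare the
filtration induced on a subspace or a quotient with the filtration it already
carries.

Over $k((t))$ the comparison is easy. Let $W'\subset W$ be finite-dimensional
$k((t))$-spaces and let $L\subset W$ be a $k[[t]]$-lattice. Since $t$ acts
invertibly on both spaces,
$$
t^mL\cap W'=t^m(L\cap W'),\qquad m\in\mathbb Z .
$$
So the induced lattices in $W'$ become arbitrarily small and arbitrarily
large, and the same happens in $W/W'$. We show that this argument works on any
Noetherian scheme, once $t^m$ is replaced by finitely many rational functions,
one for each affine chart.

The outcome is theorem~\ref{main}, which is \cite[theorem~1]{O}, with the same
filtration by coherent sheaves. The filtration and the induction on dimension
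are Osipov's. What is new is the verification of the axioms. In~\cite{O} it
rests on three auxiliary statements: approximation of exact triples of
quasicoherent sheaves by coherent ones, a construction of subsheaves by the
Artin--Rees lemma, and compatibility of adeles with sums and intersections.
Here lemma~\ref{hom} replaces the first two, and the third is not needed. We
also check that the filtration is separated, which is left implicit
in~\cite{O}.

Higher adeles are due to Parshin~\cite{P} and Beilinson~\cite{B}. Like
\cite{O}, we take their defining properties, exactness among them, from
Huber~\cite{H}. (The usual proof of exactness does use the Artin--Rees lemma;
it is the further use of that lemma which disappears.) Braunling, Groechenig
and Wolfson proved an analogue of the theorem for $n$-Tate objects
\cite[theorem~7.10]{BGW1}. Their proof uses their theory of admissible ind-pro
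objects, and they do not carry out the comparison with $C_n$. Comparing two
lattices by a scalar is classical \cite[ch.~VII, \S4.1]{Bo}, and for a single
flag cofinal systems of lattices built from powers of functions appear in
\cite[\S4]{BGW2}.

\section{Categories $C_n$}

\subsection{Constructions}

\subsubsection{Objects in $C_n$}

We recall the definitions of~\cite{O}; morphisms will not be needed. Vector
spaces are over a field $k$.

\begin{defin}
A \emph{filtered space} $(I,F,W)$ consists of a vector space $W$, a partially
ordered set $I$ directed both upwards and downwards, and an order-preserving
map $F$ from $I$ to the subspaces of $W$, with $\bigcap_iF(i)=0$ and
$\bigcup_iF(i)=W$.

An order-preserving map $\phi:J\to I$ is \emph{cofinal} if each $i\in I$
satisfies $\phi(j)\le i\le\phi(j')$ for some $j,j'\in J$.
\end{defin}

\begin{defin}\label{cn}
A $C_0$-space is a finite-dimensional space, and the admissible triples of
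$C_0$-spaces are the exact ones. Let $n\ge1$.
\begin{enumerate}
\item A \emph{$C_n$-space} $E$ is a filtered space $(I,F,W)$ together with a
$C_{n-1}$-structure $E_{i,j}$ on $F(j)/F(i)$ for all $i\le j$, such that
$0\to E_{i,j}\to E_{i,l}\to E_{j,l}\to0$ is admissible whenever
$i\le j\le l$.
\item Let $E_s=(I_s,F_s,W_s)$, $s=1,2,3$, be $C_n$-spaces. An exact triple
$0\to W_1\to W_2\to W_3\to0$ is \emph{admissible} if there are cofinal maps
$\phi:I_2\to I_1$ and $\psi:I_2\to I_3$ such that
\begin{enumerate}
\item for each $i\in I_2$ it restricts to an exact triple
$$0\lto F_1(\phi i)\lto F_2(i)\lto F_3(\psi i)\lto0;$$
\item for all $i\le j$ in $I_2$ the induced triple of $C_{n-1}$-spaces
$$0\lto(E_1)_{\phi i,\phi j}\lto(E_2)_{i,j}\lto(E_3)_{\psi i,\psi j}\lto0$$
is admissible.
\end{enumerate}
\end{enumerate}
\end{defin}

Condition (a) says that $F_1(\phi i)=F_2(i)\cap W_1$ and that $F_3(\psi i)$ is
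the image of $F_2(i)$. Together with cofinality, this is precisely the
requirement of~\cite{O} that $F_1$ and $F_3$ \emph{dominate} the filtrations
induced by $F_2$.

\subsubsection{Direct sums}\label{sums}

Let $E_a=(I_a,F_a,W_a)$ be a family of $C_n$-spaces with $W_a=0$ for all but
finitely many $a$. Filter $\bigoplus_aW_a$ by the subspaces
$\bigoplus_aF_a(i_a)$, where $(i_a)\in\prod_aI_a$, and give the subquotients
the structures $\bigoplus_a(E_a)_{i_a,j_a}$. This is a $C_n$-space, and such a
sum of admissible triples is admissible. Both assertions follow together by
induction on $n$, since each condition of definition~\ref{cn} is checked
coordinate by coordinate.

\subsection{Examples}

\subsubsection{Discrete spaces}\label{discrete}

For $n\ge1$, filter a vector space by all its finite-dimensional subspaces,
and treat the subquotients in the same way with $n-1$ in place of $n$. By
induction on $n$, this gives a $C_n$-space and makes every exact triple
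admissible. Indeed, intersection with the subspace and projection to the
quotient are surjective on index sets, hence cofinal. We call this structure
\emph{discrete}.

\subsubsection{Lattices}\label{lattices}

Let $V$ be a Noetherian scheme over $k$ and let $\eta\in V$ have closure
$\bar\eta$ and local ring $(\oo_\eta,\m_\eta)$. For an $\oo_\eta$-module $M$
of finite length, let $[M]$ be its direct image under
$\operatorname{Spec}\oo_\eta\to V$. This quasicoherent sheaf has sections $M$
over the open sets containing $\eta$, and $0$ over the others. So $[M]$
vanishes outside $\bar\eta$, the functor $M\mapsto[M]$ is exact, and every
unit $f\in\oo_\eta^*$ acts as an automorphism of $[M]$ on the whole of $V$. We
call these automorphisms \emph{homotheties}.

\begin{defin}
A \emph{lattice} in $M$ is a coherent subsheaf $\g\subset[M]$ with
$\g_\eta=M$. The set of lattices, ordered by inclusion, is denoted by $I(M)$.
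\end{defin}

The set $I(M)$ is closed under homotheties and under sums and intersections of
two members. If $\g$ is a lattice and $U\ni\eta$ is affine open, then $\g(U)$
is a finitely generated $\oo(U)$-submodule of $M$ whose localization at $\eta$
is $M$. In particular $\sum_ff\g=[M]$. Hence, if $I(M)$ is nonempty, $[M]$ is
the directed union of its lattices.

\begin{lem}\label{hom}
Let $M$ and $N$ be $\oo_\eta$-modules of finite length, with $I(M)$ nonempty.
Every order-preserving map $\phi:I(M)\to I(N)$ that commutes with homotheties
is cofinal.
\end{lem}

\begin{proof}
Let $\h\in I(N)$ and pick any $\g\in I(M)$. Cover $\bar\eta$ by finitely many
affine open sets $U_a\ni\eta$ of $V$. Clearing the denominators of generators
of $\phi(\g)(U_a)$ and $\h(U_a)$, we find $f_a\in\oo(U_a)$, invertible at
$\eta$, such that $f_a\phi(\g)\subset\h$ and $f_a\h\subset\phi(\g)$ over
$U_a$. Consider the lattices
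$$
\g_-=\bigcap_af_a\g,\qquad \g_+=\sum_af_a^{-1}\g .
$$
Over each $U_a$ we have
$$
\phi(\g_-)\subset f_a\phi(\g)\subset\h\subset f_a^{-1}\phi(\g)
\subset\phi(\g_+).
$$
Outside $\bar\eta$ all these sheaves vanish. So
$\phi(\g_-)\subset\h\subset\phi(\g_+)$ on $V$.
\end{proof}

\subsubsection{Adelic spaces}

Write $\eta\ge\nu$ if $\nu\in\bar\eta$, and let $S(V)_m$ be the set of chains
$(\eta_0\ge\dots\ge\eta_m)$ of points of $V$. For $K\subset S(V)_m$ let $K_0$
be the set of first points of the chains in $K$. If $m>0$, put
${}_\eta K=\{\delta\in S(V)_{m-1}\mid(\eta,\delta)\in K\}$.

We use only the defining properties of adeles (\cite{B},
\cite[proposition~2.1.1]{H}; see also \cite[\S8.1]{M}). The functor
$\da(K,-)$, from quasicoherent sheaves to vector spaces, is exact and commutes
with filtered direct limits. On coherent sheaves it is given, functorially, by
\begin{equation}\label{def}
\da(K,\f)=
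\begin{cases}
\displaystyle\prod_{\eta\in K_0}\varprojlim_r\ \f_\eta/\m_\eta^r\f_\eta,
 & m=0,\\[4mm]
\displaystyle\prod_{\eta\in K_0}\varprojlim_r\
 \da\bigl({}_\eta K,[\f_\eta/\m_\eta^r\f_\eta]\bigr), & m>0.
\end{cases}
\end{equation}

By a \emph{flag} we mean a strictly decreasing chain whose last point has
residue field finite over $k$. If $V$ is of finite type over $k$ and has
dimension $n$, every strictly decreasing chain in $S(V)_n$ ends at a closed
point and so is a flag.

\begin{Th}\label{main}
Let $\f$ be a coherent sheaf on a Noetherian $k$-scheme $V$ of dimension $n$,
and let $K\subset S(V)_n$.
\begin{enumerate}
\item If $K$ consists of flags, then $\da(K,\f)$ is a $C_n$-space, filtered at
every level by lattices. Exact triples of coherent sheaves give admissible
triples.
\item For arbitrary $K$, the flags in $K$ define a direct summand of
$\da(K,\f)$, and its structure from part~1 extends to a $C_n$-structure on
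$\da(K,\f)$. When $n=0$ we must assume here that $\da(K,\f)$ is
finite-dimensional, which is automatic for $V$ of finite type.
\end{enumerate}
\end{Th}

\begin{proof}
Keeping $V$ fixed, we prove the following by induction on $d$. Part~1 is the
case $d=n$.
\begin{quote}
$(*_d)$\ Let $K\subset S(V)_d$ consist of flags. Lattices define a
$C_d$-structure on $\da(K,\f)$ for every coherent $\f$ with
$\dim\Supp\f\le d$, and exact triples of such sheaves give admissible triples.
\end{quote}

If $\eta\in K_0$, then $\dim\bar\eta\ge d$. So either $\f_\eta=0$, or
$\bar\eta$ is one of the finitely many $d$-dimensional irreducible components
of $\Supp\f$. In both cases $\f_\eta$ has finite length, and the inverse limit
in~(\ref{def}) stabilizes. For $d=0$ we get
$\da(K,\f)=\bigoplus_{\eta\in K_0}\f_\eta$. This space is finite-dimensional
because the residue fields are finite over $k$, and $(*_0)$ follows. For $d>0$
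we get, functorially in $\f$,
$$
\da(K,\f)=\bigoplus_{\eta\in K_0}\da({}_\eta K,[\f_\eta]),
$$
with finitely many nonzero summands. By section~\ref{sums} we may treat each
$\eta$ separately.

Put $T=\da({}_\eta K,-)$ and $M=\f_\eta$. The set $I(M)$ is nonempty, since it
contains the image of $\f\to[M]$. As $T$ is exact, the spaces $T(\g)$ with
$\g\in I(M)$ are subspaces of $T([M])$. They form our filtration.

\smallskip
\emph{Union and intersection.} The union of the $T(\g)$ is $T([M])$, because
$T$ commutes with direct limits. Suppose that $x$ lies in all of them, and fix
a lattice $\g$. By~(\ref{def}), $x\in T(\g)$ is determined by components
indexed by pairs $(\nu,r)$, where $\nu<\eta$ and $r\ge1$. Let $\jj$ be the
ideal sheaf of the reduced subscheme $\bar\nu$. Then $\jj_\eta=\oo_\eta$, so
$\jj^r\g$ is a lattice and $x\in T(\jj^r\g)$. Since $\jj_\nu=\m_\nu$, the map
$(\jj^r\g)_\nu\to\g_\nu/\m_\nu^r\g_\nu$ is zero. Hence the $(\nu,r)$-component
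of $x$ vanishes for every pair, and $x=0$.

\smallskip
\emph{Subquotients.} For lattices $\g\subset\h$, the support of $\h/\g$ is a
closed subset of $\bar\eta\cap\Supp\f$ that misses $\eta$, so its dimension is
at most $d-1$. Thus $(*_{d-1})$, applied to ${}_\eta K$, gives a
$C_{d-1}$-structure on $T(\h)/T(\g)=T(\h/\g)$. For lattices
$\g\subset\h\subset\h'$ it also shows that $T$ takes
$$
0\lto\h/\g\lto\h'/\g\lto\h'/\h\lto0
$$
to an admissible triple. So $T([M])$ is a $C_d$-space.

\smallskip
\emph{Exact triples.} An exact triple of sheaves as in $(*_d)$, with stalks
$M_1,M_2,M_3$ at $\eta$, gives an exact triple
$$
0\lto[M_1]\lto[M_2]\stackrel{p}{\lto}[M_3]\lto0,
$$
which stays exact under $T$. For $\g\in I(M_2)$ put
$$
\phi\g=\g\cap[M_1],\qquad\psi\g=p(\g).
$$
These sheaves are coherent with stalks $M_1$ and $M_3$ at $\eta$, so they are
lattices. A unit of $\oo_\eta$ acts as an automorphism of the whole triple.
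Therefore the order-preserving maps $\phi$ and $\psi$ commute with
homotheties, and they are cofinal by lemma~\ref{hom}. Applying $T$ to the
exact triple $0\to\phi\g\to\g\to\psi\g\to0$ gives condition~(a) of
definition~\ref{cn}. For $\g\subset\h$ in $I(M_2)$, the triple
$$
0\lto\phi\h/\phi\g\lto\h/\g\lto\psi\h/\psi\g\lto0
$$
is exact by the snake lemma, so $(*_{d-1})$ gives condition~(b). This proves
$(*_d)$, and with it part~1.

\smallskip
In part~2 there is nothing to prove for $n=0$. For $n\ge1$, let $K'$ be the
set of flags in $K$. Products and limits commute with finite direct sums, so
induction on $m$ in~(\ref{def}) gives
$$
\da(K,\f)=\da(K',\f)\oplus\da(K\setminus K',\f).
$$
Take the structure of part~1 on the first summand and the discrete structure
on the second.
\end{proof}

\begin{nt}
By section~\ref{discrete}, the bare existence of a $C_n$-structure is formal
for $n\ge1$. The substance of the theorem is therefore part~1. This is also
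the case treated by the proof in~\cite{O}, which is written for strictly
decreasing chains and tacitly needs their last residue fields to be finite
over $k$. That condition cannot be dropped. Let $k'/k$ be an infinite
extension. On $\operatorname{Spec}k'$ the adelic space $k'$ is not a
$C_0$-space. On the affine line over $k'$, the lattice filtration of $k'((t))$
has infinite-dimensional subquotients.
\end{nt}

\begin{nt}
The proof of part~1 uses the ground field only for $d=0$. Take $C_0$ to be the
finite abelian groups, as suggested in~\cite{O}, and let flags end at points
with finite residue field. The same proof then applies to schemes of finite
type over $\mathbb Z$.
\end{nt}

\end{document}
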